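\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\KL}{{\rm KL}}
\newcommand{\term}[1]{\textbf{\textit{#1}}}

\begin{document}
\title{Convex Cost of Information without Additivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The standard axiomatic foundations for R\'enyi and Kullback--Leibler (KL) information costs assume an equation for the cost of independent observations, such as constant returns to scale. We show that convexity can replace these equations. We characterize all Blackwell monotone costs that are convex in two senses, in how experiments are randomized and in how samples are composed, with no assumption on returns to scale, separability, or continuity. The sub-additive ones are exactly the maxima of KL costs and suitable transformations of single R\'enyi divergences. We also characterize the decision problems in which preferences over information are convex. The Shannon cost, and the value of information in every problem with bounded payoffs, are non-convex at every intermediate level.
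\end{abstract}

\section{Introduction}
\subsection{Motivation and Overview}

A technology is convex if the average of two affordable plans is affordable. For information, this has a concrete meaning. Suppose a decision maker (DM) can afford two independent draws from an experiment $\mu$, or instead two from an experiment $\nu$. Then she should be able to afford one draw from each:
\begin{equation}\label{eq:bal}
C(\mu\otimes\nu)\le\max\{C(\mu^{\otimes2}),\,C(\nu^{\otimes2})\}.
\end{equation}
This requirement is ordinal. It does not say how the cost of two draws compares with the cost of one.

\citet{BI}, following a suggestion of \citet{PST}, develop a theory of convex information costs and show that such costs are built from R\'enyi divergences. Their axioms deliver \eqref{eq:bal} by combining sub-additivity with \emph{identity additivity}, the equation $C(\mu^{\otimes k})=kC(\mu)$. This equation drives their proof: it lets them replace an experiment by many copies and apply theorems on Blackwell dominance in large samples. Two questions remain. Do the divergences come from convexity or from constant returns? And what are the convex costs when returns are not constant?

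We answer these questions under three axioms. Two are standard: Blackwell monotonicity and mixture convexity. The third, \emph{balance}, requires \eqref{eq:bal} to hold also when the two draws are taken only with some probability, and another experiment is run otherwise.

Theorem~\ref{thm:main} characterizes all costs that satisfy these axioms. They are maxima of two kinds of posterior-separable costs, shifted by constants. The first kind is an increasing function of a single R\'enyi divergence $D_\alpha$. The second has nondecreasing marginal cost and is given by a L\'evy--Khinchin formula. Under sub-additivity the second kind reduces to KL costs, and Theorem~\ref{thm:sub} gives
\[
C(\mu)=\max\Big\{\ \sup_{\alpha}g_\alpha(D_\alpha(\mu)),\ \ \max_{\beta\in B}\sum_{i\ne j}\beta_{ij}\KL(\mu_i\|\mu_j)\ \Big\}.
\]
The divergences thus come from convexity. Constant returns only make the functions $g_\alpha$ linear (Proposition~\ref{prop:special}).

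For posterior-separable costs and their increasing transformations, balance is the same as \eqref{eq:bal}. Proposition~\ref{prop:PS} shows that, when the underlying posterior-separable cost is bounded, this one inequality forces the cost to be a function of one R\'enyi divergence.

Section~\ref{sec:app} turns to the demand for information. Theorem~\ref{thm:demand} identifies the decision problems in which preferences over information sources are convex, and R\'enyi divergences appear again. Proposition~\ref{prop:nowhere} shows that the usual models fail at every level. No nontrivial Shannon capacity constraint is convex. Neither is any nontrivial upper contour set of the value of information when payoffs are bounded.

Balance is not implied by the axioms of \citet{BI}. It holds for both of their special cases, the Max-KL and R\'enyi costs, but fails for a sum of two distinct R\'enyi divergences. Theorem~\ref{thm:mono} covers all of their costs. It characterizes, by one inequality about two draws, every mixture convex cost that is nondecreasing in the R\'enyi divergences.

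\subsection{Related Literature}

The closest paper is \citet{BI}, whose setting we use. \citet{PST} characterize KL costs. \citet{MPST} characterize monotone additive divergences for two states, and \citet{Haa} and \citet{Bal} treat many states, building on \citet{FFHT}. What we call Hellinger costs were axiomatized by Baker; see \citet[Section 3.4]{BI}. \citet{CCY} show that an $f$-divergence is a KL combination or a power divergence if its value on a product is a function of its values on the factors. The characterizations of additive and tensorizable divergences in these papers start from an equation for products. Theorems~\ref{thm:main}--\ref{thm:mono} assume only inequalities.

\citet{RS} and \citet{CS} show that the value of information is typically not concave near zero information. \citet{KM} show that for mutual information, one draw from each of two channels is at least as informative as the average of the two pure samples if the channels are Gaussian, but not in general. Theorem~\ref{thm:demand} finds all decision problems for which this inequality holds for all experiments.

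Our proofs borrow three ideas. The passage from a nonlinear cost to its tangents follows the local utility analysis of \citet{Mac}. That quasi-convexity leaves a quadratic form at most one negative eigenvalue is classical \citep{CF}, and motivates Lemma~\ref{lem:dich}. Lemma~\ref{lem:LK} adapts the usual derivation of L\'evy--Khinchin formulas on semigroups \citep{BCR}. No large-sample comparison theorem is used.

\section{Setting}

The states are $\Theta=\{0,\dots,d\}$, with $d\ge1$. An \term{experiment} $\mu$ specifies a signal distribution $\mu_i$ for each state $i$. We consider the class $\calE$ of bounded experiments: the $\mu_i$ are mutually absolutely continuous and the vector $x(s)=(\log\frac{d\mu_i}{d\mu_0}(s))_{i\in\Theta}$ is essentially bounded. It takes values in $X:=\{x\in\R^\Theta:x_0=0\}$. A \term{cost function} is a map $C:\calE\to\R_+$ with $C(\phi)=0$ for uninformative $\phi$.

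Let $A:=\{\alpha\in\R^\Theta:\sum_i\alpha_i=1\}$, let $E:=\{e_i:i\in\Theta\}$ be the unit vectors, and let $A_+:=\{\alpha\in A:\alpha\ge0\}\setminus E$. The Hellinger transform and the (unnormalized) \term{R\'enyi divergence} are
\[
H_\alpha(\mu):=\int e^{\alpha\cdot x(s)}d\mu_0(s)\quad(\alpha\in A),\qquad
D_\alpha(\mu):=-\log H_\alpha(\mu)\quad(\alpha\in A_+).
\]
With finitely many signals, $H_\alpha(\mu)=\sum_s\prod_i\mu_i(s)^{\alpha_i}$. Near a unit vector,
\begin{equation}\label{eq:taylor}
H_\alpha(\mu)=1-\sum_{j\ne i}\alpha_j\KL(\mu_i\|\mu_j)+O(\|\alpha-e_i\|^2).
\end{equation}

Fix a prior $q$ in the set $\Delta^\circ$ of full-support beliefs, and let $\pi^\mu$ be the distribution of posteriors under $\mu$. A cost $\Phi$ is \term{posterior separable} if $\Phi(\mu)=\int G\,d\pi^\mu$ for a convex \emph{potential} $G:\Delta^\circ\to\R$ with $G(q)=0$. Examples are the Shannon cost \citep{Sims} and the \term{KL costs} $\sum_{i\ne j}\beta_{ij}\KL(\mu_i\|\mu_j)$, $\beta\ge0$.

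\section{Main Results}
\subsection{Main Axioms}

The mixture $t\mu+(1-t)\nu$ runs $\mu$ with probability $t$ and $\nu$ otherwise, and reveals which was run. The bundle $\mu\otimes\nu$ gives conditionally independent draws from both. A cost is \term{Blackwell monotone} if garbling never raises it. It is \term{mixture convex} if
\[
C(t\mu+(1-t)\nu)\le tC(\mu)+(1-t)C(\nu)
\]
for all $\mu,\nu$ and $t\in(0,1)$, and \term{sub-additive} if $C(\mu\otimes\nu)\le C(\mu)+C(\nu)$.

We call $C$ \term{balanced} if for all $\sigma,\mu,\nu$ and $t\in(0,1]$,
\[
C\big((1-t)\sigma+t(\mu\otimes\nu)\big)\le\max\Big\{C\big((1-t)\sigma+t\mu^{\otimes2}\big),\ C\big((1-t)\sigma+t\nu^{\otimes2}\big)\Big\}.
\]
Think of a plan that runs $\sigma$ in one contingency and takes two draws in another. If DM's resources suffice when both draws come from $\mu$, and also when both come from $\nu$, then they suffice for one of each. The case $t=1$ is \eqref{eq:bal}. Section~\ref{sec:role} shows why the other values of $t$ are needed.

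\subsection{General Representation}

The representation has two building blocks. A \term{Hellinger cost} is
\[
\Phi(\mu)=\lambda\big(1-H_\alpha(\mu)\big)=\lambda\big(1-e^{-D_\alpha(\mu)}\big),\qquad\lambda\ge0,\ \alpha\in A_+.
\]
It is posterior separable, because $\prod_ip_i^{\alpha_i}$ is concave. It is also bounded and sub-additive.

For the second block, let $T_\alpha(\mu):=\sum_{j\ne i}\alpha_j\KL(\mu_i\|\mu_j)$ if $\|\alpha-e_i\|<\frac12$ for some $i$, and $T_\alpha:=0$ otherwise. A function on $\calE$ has \term{L\'evy form} if it equals
\begin{equation}\label{eq:levy}
\int_{A\setminus E}\big(H_\alpha(\mu)-1+T_\alpha(\mu)\big)dm(\alpha)+\sum_{i\ne j}b_{ij}\KL(\mu_i\|\mu_j)+\sum_i\int\Gamma_i(x(s))\,d\mu_i(s).
\end{equation}
Here $b_{ij}\in\R$, each $\Gamma_i$ is a positive semidefinite quadratic form on $X$, and $m$ is a nonnegative measure with $\int\min\{1,{\rm dist}(\alpha,E)^2\}e^{c\|\alpha\|}dm<\infty$ for all $c>0$. By \eqref{eq:taylor}, the first integral converges.

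A \term{L\'evy cost} is a posterior-separable cost of L\'evy form; that is, the parameters must be such that the potential is convex. KL costs and the $\chi^2$-divergences $H_{2e_i-e_j}-1$ are examples. Under a L\'evy cost, the cost of $k$ draws from an experiment is convex in $k$; see \eqref{eq:second}.

We say that $C$ is the \emph{maximum of a family} of functions if it lies weakly above all of them and, at each experiment, equals one of them.

\begin{theorem}\label{thm:main}
A cost function is Blackwell monotone, mixture convex, and balanced if and only if it is the maximum of a family of functions $\Phi-\kappa$, where each $\kappa\ge0$ is a constant and each $\Phi$ is a Hellinger cost or a L\'evy cost.
\end{theorem}

The proof first shows that $C$ has, at every experiment, a posterior-separable tangent $\Phi$ that satisfies \eqref{eq:bal}. It then studies the second difference
\[
\Phi(\mu^{\otimes2})+\Phi(\nu^{\otimes2})-2\Phi(\mu\otimes\nu).
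\]
If this is never negative, $\Phi$ is a L\'evy cost. The main step concerns the other case. One negative value forces $\Phi$ to be bounded. We can then mix experiments with full information, which turns \eqref{eq:bal} into a reverse Cauchy--Schwarz inequality. The only solutions of that inequality are the Hellinger costs.

\subsection{Special Cases}

A \term{scale} is a nondecreasing $g:\R_+\to\R_+$ with $g(0)=0$ such that $u\mapsto g(-\log u)$ is convex on $(0,1]$. Sub-additive examples are $g(s)=s$ and $g(s)=1-e^{-\theta s}$ for $\theta\in(0,1]$.

\begin{theorem}\label{thm:sub}
A cost function is Blackwell monotone, mixture convex, balanced, and sub-additive if and only if it is the maximum of a family of functions, each of which is either a KL cost or of the form $g(D_\alpha)$ with $\alpha\in A_+$ and $g$ a sub-additive scale.
\end{theorem}

The other three axioms in this theorem hold whenever DM can discard information, randomize, and buy experiments separately. Within that class, balance alone produces the divergences. Further assumptions on returns to scale affect only the shape of $g$ and the presence of KL terms.

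\begin{proposition}\label{prop:special}
Let $C$ be Blackwell monotone, mixture convex, and balanced.
\begin{enumerate}
\item If $C$ is bounded, it is the maximum of a family of functions $g(D_\alpha)$, where each $g$ is a scale.
\item $C$ is identity additive if and only if it is the maximum of a family of KL costs and functions $\lambda D_\alpha$, $\lambda\ge0$. In that case it is also sub-additive.
\end{enumerate}
\end{proposition}

\subsection{Connections to Posterior-separable Costs}

\begin{proposition}\label{prop:PS}
Let $C=c\circ\Phi$, where $\Phi$ is posterior separable and $c$ is strictly increasing. Then $C$ satisfies \eqref{eq:bal} if and only if it is balanced, and if and only if $\Phi$ is a Hellinger cost or a L\'evy cost. When this holds:
\begin{enumerate}
\item if $\Phi$ is bounded, it is a Hellinger cost;
\item if $\Phi$ is sub-additive, it is a Hellinger cost or a KL cost.
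\end{enumerate}
\end{proposition}

Boundedness means that $\Phi$ assigns a finite cost to full information, as the Shannon cost does. Such costs are indexed by arbitrary bounded convex potentials. Inequality \eqref{eq:bal} reduces them to a family with $|\Theta|$ parameters.

\section{Application}\label{sec:app}

We now consider the buyer of information. DM has an arbitrary action set and a real-valued payoff $u(a,i)$ that is bounded above. Her value of information $V(\mu)$ is the posterior-separable function whose potential is $\sup_a\sum_ip_iu(a,i)$, less its value at $q$. She has \term{convex preferences} if for all $\mu,\nu$,
\begin{equation}\label{eq:pref}
V(\mu\otimes\nu)\ge\min\{V(\mu^{\otimes2}),\,V(\nu^{\otimes2})\}.
\end{equation}
That is, a mixed pair of advisers is never worse than both unmixed pairs.

\begin{theorem}\label{thm:demand}
DM has convex preferences if and only if there is a finite nonnegative measure $m$ on $A_+$ such that
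\[
V(\mu)=\int\big(1-e^{-D_\alpha(\mu)}\big)\,dm(\alpha)\qquad\text{for all }\mu.
\]
In that case $V(\mu\otimes\nu)\ge\frac12V(\mu^{\otimes2})+\frac12V(\nu^{\otimes2})$ for all $\mu,\nu$.
\end{theorem}

Each $\alpha\in A_+$ arises from a decision problem. Let the actions be the vectors $a\in\R^\Theta$ with $\alpha\cdot a=0$, and let $u(a,i)=-\alpha_ie^{a_i}$. By the arithmetic--geometric mean inequality, the best payoff at belief $p$ is $-\prod_ip_i^{\alpha_i}$, so $V$ is a positive multiple of $1-e^{-D_\alpha}$.

This gives the R\'enyi order a meaning for a single draw: \emph{every DM with convex preferences weakly prefers $\mu$ to $\nu$ if and only if $D_\alpha(\mu)\ge D_\alpha(\nu)$ for all $\alpha\in A_+$.}

The payoffs in this example are unbounded below. The next result shows that they must be.

\begin{proposition}\label{prop:nowhere}
Let $\Phi$ be posterior separable, with a potential that is H\"older continuous on $\Delta^\circ$ with exponent $\gamma>\frac12$. For every level $0<t<\sup\Phi$ there are finite experiments $\mu,\nu,\mu',\nu'$ with
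\[
\Phi(\mu^{\otimes2})=\Phi(\nu^{\otimes2})<t<\Phi(\mu\otimes\nu),\qquad
\Phi(\mu'^{\otimes2})=\Phi(\nu'^{\otimes2})>t>\Phi(\mu'\otimes\nu').
\]
\end{proposition}

The hypothesis holds for the Shannon cost, and for the value of information in every problem with bounded payoffs, in particular with finitely many actions. Non-convexity in these models is therefore not confined to small amounts of information. The threshold $\frac12$ is sharp, as the Hellinger cost with $\alpha=(\frac12,\frac12)$ shows.

\section{Discussions}
\subsection{Monotonicity in R\'enyi Divergences}

The costs in Theorem~\ref{thm:sub} and the Max-R\'enyi costs of \citet{BI} are all nondecreasing in the R\'enyi divergences. Our method identifies the axiom behind this common property.

\begin{theorem}\label{thm:mono}
For a Blackwell monotone and mixture convex cost $C$, the following are equivalent.
\begin{enumerate}
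\item For all $\sigma,\mu,\nu$ and $t\in(0,1]$,
\begin{equation}\label{eq:lottery}
C\big((1-t)\sigma+t(\tfrac12\mu^{\otimes2}+\tfrac12\nu^{\otimes2})\big)\le C\big((1-t)\sigma+t(\mu\otimes\nu)\big).
\end{equation}
\item $C(\mu)\ge C(\nu)$ whenever $D_\alpha(\mu)\ge D_\alpha(\nu)$ for all $\alpha\in A_+$.
\item $C$ is the maximum of a family of functions $\Lambda+\int_{A_+}(1-H_\alpha)\,dm-\kappa$, where $\Lambda$ is a KL cost, $m$ is a nonnegative measure, and $\kappa\ge0$.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:lottery} compares two ways of using each source once on average. It says that picking one source at random for both draws is no more expensive than using both sources.

\begin{proposition}\label{prop:BI}
Blackwell monotonicity, mixture convexity, sub-additivity, and identity additivity imply \eqref{eq:lottery}.
\end{proposition}

This also follows from the representation in \citet{BI}. We give a direct proof, which shows that their monotonicity step does not require the matrix majorization theorem of \citet{FFHT}.

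\subsection{The Role of Mixtures in the Balance Axiom}\label{sec:role}

For general costs, \eqref{eq:bal} alone does not yield monotonicity in divergences. With two states, let $h:=H_{(1/2,1/2)}$ and $z(\mu):=\int e^{(1/2+\mathrm i)x_1(s)}d\mu_0(s)$, where $\mathrm i^2=-1$. Then
\begin{equation}\label{eq:example}
C=1-\tfrac12\sqrt{5h^2-|z|^2}
\end{equation}
is bounded, Blackwell monotone, and mixture convex, and satisfies \eqref{eq:bal}. Yet it violates the conditions of Theorem~\ref{thm:mono} (Appendix~\ref{app:example}).

The cases $t<1$ also exclude some natural costs. If $D_\alpha+D_{\alpha'}$ were balanced for some $\alpha\ne\alpha'$, then taking $\sigma=\phi$ and $t\to0$ would show that $2-H_\alpha-H_{\alpha'}$ satisfies \eqref{eq:bal}. This cost is bounded, and by linear independence of exponentials it is not a Hellinger cost. That contradicts Proposition~\ref{prop:PS}. We do not characterize the general costs that satisfy only \eqref{eq:bal}.

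\newpage
\appendix
\section{Preliminaries}

Since $x(s)$ is a sufficient statistic, we identify an experiment with the law of $x(s)$ in state $0$. Experiments are then the compactly supported nonnegative measures on $X$ with $\int e^{x_i}d\mu=1$ for all $i$. Mixtures are convex combinations and bundles are convolutions. We write convolution as multiplication, so $\mu\nu=\mu\otimes\nu$ and $\phi=\delta_0=1$. We also write $e^x:=(e^{x_i})_{i\in\Theta}$.

Let $\calA$ be the algebra of finitely supported signed measures on $X$. For $\alpha\in A$, the map $H_\alpha(a):=\int e^{\alpha\cdot x}da$ is linear and multiplicative on $\calA$. Define the ideals
\[
I_i:=\{a\in\calA:H_{e_i}(a)=0\},\qquad I:=\bigcap_iI_i.
\]
Every finite $S\subset X$ is contained in the support of a finite experiment. To see this, use small multiples of $e^x$, $x\in S$, as vectors of signal probabilities, and put the remaining probability on one more signal. If $\eta\in I$ is supported within the support of a finite experiment $\rho$, then $\rho\pm\varepsilon\eta$ are experiments for small $\varepsilon$. In particular, every element of $I$ is a multiple of a difference of finite experiments.

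For a potential $G$, let $\tilde G(y):=(q\cdot y)\,G\big((q_iy_i/q\cdot y)_i\big)$. This function is convex and positively homogeneous, and $\Phi(\mu)=\int\tilde G(e^x)\,d\mu$. The same formula extends $\Phi$ linearly to $\calA$.

We use two classical results.
\begin{itemize}
\item[(W)] Let $f:X\to\R$ be continuous, with $\int f\,d(a^2)\ge0$ for all $a\in\calA$. Then $f(x)=\int_Ae^{\alpha\cdot x}dm(\alpha)$ for a unique finite nonnegative measure $m$ \citep[see also][Section 6.5]{BCR}. This is due to \citet{Wid} in one dimension and \citet{Dev} in several.
\item[(R)] A finite convex function on the relative interior of a simplex that is bounded above extends to a continuous convex function on the closed simplex \citep[Theorem 10.3]{Roc}.
\end{itemize}

Versions of the first lemma are known \citep[e.g.,][]{Men}. We prove it because we assume no continuity.

\begin{lemma}\label{lem:linear}
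A Blackwell monotone cost $\Phi$ that is linear in mixtures is posterior separable.
\end{lemma}

\begin{proof}
As a function of $\pi^\mu$, $\Phi$ is affine on the finitely supported distributions on $\Delta^\circ$ with mean $q$. Extend it linearly to all finitely supported signed measures on $\Delta^\circ$, and let $G(p)$ be its value at $\delta_p$. Every $p$ is an atom of some $\pi^\mu$, and splitting that atom cannot lower $\Phi$. So $G$ is convex, hence continuous.

For general $\mu$, enclose the support of $\pi^\mu$ in a polytope in $\Delta^\circ$ and triangulate the polytope. Pooling the posteriors in each cell, and splitting them to the cell's vertices, give finite experiments below and above $\mu$. The costs of both converge to $\int G\,d\pi^\mu$ as the mesh goes to zero.
\end{proof}

\begin{lemma}\label{lem:tangent}
Let $C$ be Blackwell monotone and mixture convex, and fix $\mu$. There are a posterior-separable $\Phi$ and $\kappa\ge0$ such that $\Phi-\kappa\le C$, with equality at $\mu$. If $C$ is balanced, $\Phi$ can be chosen to satisfy \eqref{eq:bal}. If $C$ satisfies \eqref{eq:lottery}, $\Phi$ can be chosen so that $\Phi(\eta^2)\le0$ for all $\eta\in I$.
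\end{lemma}

\begin{proof}
\emph{Step 1: continuity under dilution.} For $\lambda<1$ close to $1$, the map $p\mapsto q+(p-q)/\lambda$ sends $\pi^\mu$ to the posterior distribution of some $\bar\mu\in\calE$. The experiment $\mu^*:=\lambda\bar\mu+(1-\lambda)\phi$ dominates $\mu$, since it splits each posterior $p$ between its image and $q$.

Let $\mu_\varepsilon:=(1-\varepsilon)\mu+\varepsilon\phi$, and define $s$ by $s(1-\lambda)=\lambda(1-s)\varepsilon$. Then $(1-s)\mu_\varepsilon+s\bar\mu$ is a mixture of $\mu$ and $\mu^*$. Hence
\[
C(\mu_\varepsilon)\le C(\mu)\le(1-s)C(\mu_\varepsilon)+sC(\bar\mu),
\]
so $C(\mu_\varepsilon)\to C(\mu)$ as $\varepsilon\to0$.

\emph{Step 2: finitely many experiments.} Let $F$ be a finite set of experiments containing $\mu,\bar\mu,\mu^*,\phi$. The function $w\mapsto C(\sum_{\nu\in F}w_\nu\nu)$ is convex on the simplex over $F$. It is therefore differentiable at some relatively interior $w$ with $w_\mu>1-\varepsilon$. Put $\sigma:=\sum w_\nu\nu$. The tangent affine function at $w$ takes at the vertex $\nu$ the value
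\[
\ell_F(\nu)=C(\sigma)+\lim_{t\downarrow0}\frac{C((1-t)\sigma+t\nu)-C(\sigma)}{t}.
\]
On $F$, the function $\ell_F$ is Blackwell monotone and satisfies $\ell_F\le C$. By differentiability, it preserves every mixture relation among members of $F$. If $C$ is balanced, the displayed formula gives $\ell_F(\nu\nu')\le\max\{\ell_F(\nu^2),\ell_F(\nu'^2)\}$ whenever the three experiments lie in $F$. Likewise, \eqref{eq:lottery} gives $\ell_F(\frac12\nu^2+\frac12\nu'^2)\le\ell_F(\nu\nu')$.

Since $\sum w_\nu\ell_F(\nu)=C(\sigma)\ge C(\mu_\varepsilon)$, we have $w_\mu\ell_F(\mu)\ge C(\mu_\varepsilon)-\varepsilon\max_FC$. By Step 1 we can choose $\varepsilon$ so small that $\ell_F(\mu)\ge C(\mu)-1/|F|$. Then
\[
-1\le\ell_F(\mu)\le\ell_F(\mu^*)\le\lambda C(\bar\mu)+(1-\lambda)\ell_F(\phi).
\]
So $\ell_F\ge\ell_F(\phi)\ge-M$ for a constant $M\ge0$ that does not depend on $F$.

\emph{Step 3: the limit.} Set $\ell_F=0$ outside $F$. By Tychonoff's theorem, the net $(\ell_F)$, ordered by inclusion, has a cluster point $\ell$ in $\prod_\nu[-M,C(\nu)]$. Each property in Step 2 is a closed condition on finitely many values, so $\ell$ has these properties on all of $\calE$. Also $\ell(\mu)=C(\mu)$. Put $\kappa:=-\ell(\phi)\ge0$ and $\Phi:=\ell+\kappa$, and apply Lemma~\ref{lem:linear}. Under \eqref{eq:lottery} we have $\Phi((\nu-\nu')^2)\le0$ for all $\nu,\nu'$, which is the last claim.
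\end{proof}

\begin{lemma}\label{lem:bounded}
Let $\Phi\ne0$ be posterior separable and bounded on finite experiments. There is a continuous, concave, positively homogeneous $r:\R^\Theta_+\to\R_+$, zero on the coordinate axes and positive in the interior, such that
\[
\Phi(\mu)=R(1)-R(\mu)\ \text{ on }\calE,\qquad\text{where }R(a):=\int r(e^x)\,da.
\]
If $\Phi$ satisfies \eqref{eq:bal}, then
\begin{equation}\label{eq:CS}
R(ab)^2\ge R(a^2)R(b^2)\qquad\text{for all }a,b\in\calA\text{ with }a\ge0.
\end{equation}
If $\Phi$ satisfies \eqref{eq:pref}, the reverse inequality holds.
\end{lemma}

\begin{proof}
The potential $G$ is bounded below because it is convex. Every $p\in\Delta^\circ$ has probability $\frac12\min_iq_i$ in some two-point distribution on $\Delta^\circ$ with mean $q$. So $G$ is also bounded above. By (R), $\tilde G$ extends continuously to $\R^\Theta_+$. Put $r(y):=\sum_iy_i\tilde G(e_i)-\tilde G(y)$. This function is concave, nonnegative, zero on the axes, and not identically zero. Hence it is positive in the interior. The formula for $\Phi$ is immediate.

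Assume \eqref{eq:bal}, and first let $a,b\ge0$ be nonzero. Rescaling $a$ and $b$ does not affect \eqref{eq:CS}. So assume that $R(a^2)=R(b^2)$ and that $H_{e_i}(a),H_{e_i}(b)<1$ for all $i$. The vectors $a(\{x\})e^x$ and $(1-H_{e_i}(a))e_i$ sum to $(1,\dots,1)$. They are thus the signal probabilities of a finite experiment in which some signals reveal the state. Complete $b$ in the same way.

For a finite experiment, $R$ is the sum of $r$ over its vectors of signal probabilities. By continuity, \eqref{eq:bal} extends to finite experiments with zero entries. A revealing signal contributes nothing to $R$ in any bundle, because $r$ vanishes on the axes. Hence $R(ab)\ge\min\{R(a^2),R(b^2)\}$, which is \eqref{eq:CS}.

Now let $b$ be signed, and write $\Delta(a,b):=R(ab)^2-R(a^2)R(b^2)$. With $a':=a+\varepsilon|b|$, both $a'$ and $a'+\varepsilon b$ are nonnegative. So $0\le\Delta(a',a'+\varepsilon b)=\varepsilon^2\Delta(a',b)$. Divide by $\varepsilon^2$ and let $\varepsilon\to0$. Under \eqref{eq:pref}, the same argument applies with the inequalities reversed.
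\end{proof}

\section{Proofs of Main Results}
\subsection{Classification of Posterior-separable Costs}

Let $v_i(\mu):=\int xe^{x_i}d\mu$ be the mean of $x$ in state $i$. If $\Psi$ has L\'evy form, then for all experiments $\rho,\mu,\nu$,
\begin{equation}\label{eq:second}
\begin{split}
&\Psi(\rho\mu^2)+\Psi(\rho\nu^2)-2\Psi(\rho\mu\nu)\\
&\qquad=\int H_\alpha(\rho)\big(H_\alpha(\mu)-H_\alpha(\nu)\big)^2dm+2\sum_i\Gamma_i\big(v_i(\mu)-v_i(\nu)\big)\ \ge0.
\end{split}
\end{equation}
This holds because $H_\alpha$ is multiplicative, KL divergence is additive, and $x$ adds across independent draws. Thus $\Psi$ satisfies \eqref{eq:bal}. Taking $\rho=\mu^k$ and $\nu=1$ shows that $\Psi(\mu^k)$ is convex in $k$. In particular, a bounded L\'evy cost is zero.

\begin{lemma}\label{lem:dich}
Let $\Phi$ be posterior separable and satisfy \eqref{eq:bal}. If $\Phi(\zeta^2)<0$ for some $\zeta\in I$, then $\Phi$ is a Hellinger cost.
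\end{lemma}

\begin{proof}
\emph{Step 1: a local condition.} Let $\rho$ be a finite experiment, and let $\eta\in I$ be supported within the support of $\rho$. If $\Phi(\rho\eta)=0$, then $\mu=\rho+\varepsilon\eta$ and $\nu=\rho-\varepsilon\eta$ satisfy
\begin{equation}\label{eq:perturb}
\Phi(\mu^2)=\Phi(\nu^2)=\Phi(\rho^2)+\varepsilon^2\Phi(\eta^2),\qquad\Phi(\mu\nu)=\Phi(\rho^2)-\varepsilon^2\Phi(\eta^2).
\end{equation}
So by \eqref{eq:bal}, $\Phi(\eta^2)<0$ implies $\Phi(\rho\eta)\ne0$.

\emph{Step 2: $\Phi$ is bounded.} Normalize $\Phi(\zeta^2)=-1$. We claim that $\Phi(\mu)\le2\Phi(\zeta)^2$ for every finite experiment $\mu$. Put
\[
c_0:=\Phi(\zeta),\qquad c_1:=\Phi(\mu\zeta),\qquad\xi:=\mu-1-(c_0-c_1)\zeta\in I.
\]
Then $\Phi(\xi\zeta)=0$. Let $v:=\sqrt{\max\{\Phi(\xi^2),0\}}$. Whenever $|\theta|v<1$, we have $\Phi((\zeta+\theta\xi)^2)=-1+\theta^2\Phi(\xi^2)<0$.

By Step 1, $\Phi(\rho(\zeta+\theta\xi))\ne0$ for all such $\theta$ and all finite experiments $\rho$ whose support contains those of $\zeta$ and $\xi$. These pairs $(\rho,\theta)$ form a convex set, and the expression is continuous along segments. So its sign is constant. Replacing $\zeta$ by $-\zeta$ leaves $\xi$ unchanged and reverses the sign, so we may assume that it is positive.

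Let $\rho$ tend along segments to $1$ and to $\mu$. We obtain $c_0+\theta\Phi(\xi)\ge0$ and $c_1+\theta\Phi(\mu\xi)\ge0$ whenever $|\theta|v<1$. Therefore
\[
c_0,c_1\ge0,\qquad|\Phi(\xi)|\le c_0v,\qquad|\Phi(\mu\xi)|\le c_1v.
\]
Since $\Phi(\xi^2)=\Phi((\mu-1)\xi)\le(c_0+c_1)v$, we have $v\le c_0+c_1$. Finally,
\[
\Phi(\mu)=\Phi(\mu-1)=(c_0-c_1)c_0+\Phi(\xi)\le(c_0-c_1)c_0+c_0(c_0+c_1)=2c_0^2.
\]

\emph{Step 3: the functional form.} Lemma~\ref{lem:bounded} now applies. Let $f(x):=r(e^x)/R(1)>0$. Taking $a=\delta_{x/2}$ and $b=\delta_{y/2}$ in \eqref{eq:CS} shows that the continuous function $\log f$ is concave. Taking $a=1$ shows that the kernel $f(x)f(y)-f(x+y)$ is positive semidefinite. Its $2\times2$ minor at $x$ and $-x$ gives
\[
\big(f(x)f(-x)-1\big)^2\le\big(f(x)^2-f(2x)\big)\big(f(-x)^2-f(-2x)\big)\le\big(f(x)f(-x)\big)^2.
\]
Hence $f(x)f(-x)\ge\frac12$ for all $x$.

The function $\log f(x)+\log f(-x)$ is thus concave and bounded below on the vector space $X$. So it is constant, and equal to $0$. It follows that $\log f$ is also convex, hence linear. By homogeneity, $r(y)=R(1)\prod_iy_i^{\alpha_i}$ for some $\alpha\in A$. Since $r$ is continuous on $\R^\Theta_+$ and vanishes on the axes, $\alpha\in A_+$. Thus $\Phi=R(1)(1-H_\alpha)$.
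\end{proof}

\begin{lemma}\label{lem:LK}
Let $\Psi(a)=\int f\,da$, where $f$ is continuous on $X$ and $f(0)=0$. If $\Psi(\eta^2)\ge0$ for all $\eta\in I$, then $\Psi$ has L\'evy form on $\calE$.
\end{lemma}

\begin{proof}
\emph{Step 1: the measure.} For $\eta\in I$, the function $x\mapsto\Psi(\delta_x\eta^2)$ satisfies the hypothesis of (W), because $I$ is an ideal. So there is a unique nonnegative measure $m_\eta$ with
\[
\Psi(a\eta^2)=\int H_\alpha(a)\,dm_\eta(\alpha)\qquad(a\in\calA).
\]
It has all exponential moments. By uniqueness, $H_\alpha(\zeta)^2m_\eta=m_{\zeta\eta}=H_\alpha(\eta)^2m_\zeta$ for all $\zeta,\eta\in I$.

For $y\in X$, let $z_{i,y}:=e^{-y_i}\delta_y-1\in I_i$. Let $\zeta_1,\dots,\zeta_n\in I$ list the products $\prod_iz_{i,e_{j(i)}}$ over all maps $j:\Theta\to\{1,\dots,d\}$. For some $c>0$,
\[
S(\alpha):=\sum_lH_\alpha(\zeta_l)^2=\prod_i\sum_{j=1}^d\big(e^{(\alpha-e_i)_j}-1\big)^2\ge c\min\{1,{\rm dist}(\alpha,E)^2\}.
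\]
Define $m:=S^{-1}\sum_lm_{\zeta_l}$ on $A\setminus E$. It has the integrability required in \eqref{eq:levy}, and $m_\eta=H_\alpha(\eta)^2m$ on $A\setminus E$ for every $\eta\in I$.

\emph{Step 2: subtracting the integral.} Let
\[
k_\alpha(x):=\begin{cases}e^{\alpha\cdot x}-e^{x_i}\big(1+(\alpha-e_i)\cdot x\big)&\text{if }\|\alpha-e_i\|<\frac12,\\ e^{\alpha\cdot x}-1&\text{if there is no such }i.\end{cases}
\]
The function $f_0:=\int k_\alpha\,dm$ is continuous by dominated convergence. Its integral against an experiment is the first term of \eqref{eq:levy}. Put $\Psi_1(a):=\int(f-f_0)\,da$.

For $\eta\in I$, the function $\alpha\mapsto H_\alpha(a\eta^2)$ and its gradient vanish on $E$. So $\int k_\alpha\,d(a\eta^2)=H_\alpha(a\eta^2)$, and
\[
\Psi_1(a\eta^2)=\sum_im_\eta(\{e_i\})H_{e_i}(a).
\]
Thus $\Psi_1(\eta^2)\ge0$ on $I$, and by polarization $\Psi_1$ vanishes on the ideal $I^3$.

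\emph{Step 3: the remainder.} The $I_i$ are distinct maximal ideals, so $I^3=\bigcap_iI_i^3$. By the Chinese remainder theorem, there are $u_i\in\calA$ with $u_i-1\in I_i^3$ and $u_i\in I_j^3$ for $j\ne i$. Then $\sum_iu_i-1$ and $u_i^2-u_i$ lie in $I^3$. Hence
\[
f(x)-f_0(x)=\sum_ie^{x_i}P_i(x),\qquad P_i(x):=e^{-x_i}\Psi_1(u_i\delta_x).
\]
Taking a difference of $P_i$ with step $y$ multiplies the argument of $\Psi_1$ by $z_{i,y}$. Since $u_iI_i^3\subseteq I^3$, all third differences of $P_i$ vanish. Every mollification of $P_i$ is therefore a polynomial of degree at most two. So is $P_i$, which is their locally uniform limit.

The quadratic part $\Gamma_i$ of $P_i$ satisfies
\[
2\Gamma_i(y)=\Psi_1(u_iz_{i,y}^2)=\Psi_1\big((u_iz_{i,y})^2\big)\ge0,
\]
because $u_iz_{i,y}\in I$. The linear part is a combination of the forms $x_i-x_j$, and $\int(x_i-x_j)e^{x_i}d\mu=\KL(\mu_i\|\mu_j)$. The constant terms sum to $f(0)-f_0(0)=0$. Integrating against $\mu$ gives \eqref{eq:levy}.
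\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For the ``only if'' direction, Lemma~\ref{lem:tangent} gives at each experiment a tangent $\Phi-\kappa$ such that $\Phi$ satisfies \eqref{eq:bal}. By Lemmas~\ref{lem:dich} and~\ref{lem:LK}, $\Phi$ is a Hellinger cost or a L\'evy cost.

For the ``if'' direction, L\'evy costs satisfy \eqref{eq:bal} by \eqref{eq:second}. Hellinger costs satisfy it because $H_\alpha(\mu)H_\alpha(\nu)\ge\min\{H_\alpha(\mu)^2,H_\alpha(\nu)^2\}$. Both are linear in mixtures, so both are balanced. All three axioms are preserved by subtracting constants and by taking maxima. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:sub}}

Fix an experiment $\nu^\circ$ whose signal distributions are pairwise distinct. Then $D_\alpha(\nu^\circ)>0$ on $A_+$, and all its KL divergences are positive.

\begin{lemma}\label{lem:growth}
Let $\Psi$ have L\'evy form, with $\limsup_k\Psi(\mu^k)/k<\infty$ for every $\mu$. Then
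\[
\Psi=\Lambda-\int_{A_+}(1-H_\alpha)\,dm,\qquad\Lambda(\mu)=\sum_{i\ne j}\beta_{ij}\KL(\mu_i\|\mu_j)=\lim_k\frac{\Psi(\mu^k)}{k},
\]
for some real numbers $\beta_{ij}$. Moreover, a linear combination of KL divergences that is nonnegative on $\calE$ has nonnegative coefficients.
\end{lemma}

\begin{proof}
The sequence $\Psi(\mu^k)$ is convex and grows at most linearly, so its second differences are summable. By \eqref{eq:second} they equal
\[
\int H_\alpha(\mu)^k\big(1-H_\alpha(\mu)\big)^2dm+2\sum_i\Gamma_i(v_i(\mu)).
\]
Summing over $k\ge0$ shows that, for every $\mu$, we have $\Gamma_i(v_i(\mu))=0$, $H_\alpha(\mu)\le1$ for $m$-almost every $\alpha$, and $\int(1-H_\alpha(\mu))\,dm<\infty$.

The functions $e^{x_j}$ ($j\in\Theta$) and $x_le^{x_i}$ ($l\ge1$) are linearly independent. So $v_i$ maps $I$ onto $X$, and the vectors $v_i(\mu)$ span $X$. As $\Gamma_i$ is semidefinite, $\Gamma_i=0$.

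Suppose $\alpha_j<0$. Then $H_\alpha(\mu)>1$ if some signal has a small enough probability in state $j$ and probability $\frac12$ in all other states. The open $m$-null sets $\{\alpha:H_\alpha(\mu)>1\}$ therefore cover all $\alpha$ with a negative coordinate. Passing to a countable subcover shows that $m$ is concentrated on $A_+$.

By \eqref{eq:taylor}, $1-H_\alpha(\nu^\circ)\ge c\|\alpha-e_i\|$ for some $c>0$ and all $\alpha\in A_+$ near $e_i$. So $\int{\rm dist}(\alpha,E)\,dm<\infty$, and $\int T_\alpha\,dm$ is a finite linear combination of KL divergences. This proves the decomposition. The limit follows by dominated convergence, since $0\le(1-H^k)/k\le1-H$ for $H\in[0,1]$.

For the last claim, take two signals. Give the first one probability $\frac12$ in state $i$, $e^{-N}$ in state $j$, and $\varepsilon$ in the other states. As $N\to\infty$, $\Lambda/N\to\frac12\beta_{ij}+\varepsilon\sum_{l\ne i,j}\beta_{lj}$. Letting $\varepsilon\to0$ gives $\beta_{ij}\ge0$.
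\end{proof}

We now prove the ``only if'' direction. Fix $\mu$, and take from Theorem~\ref{thm:main} a function $\Phi-\kappa\le C$ with equality at $\mu$.

\medskip\noindent\textbf{L\'evy case:} We have $\Phi(\nu^k)\le kC(\nu)+\kappa$ for all $\nu$ and $k$. Lemma~\ref{lem:growth} gives $0\le\Phi\le\Lambda\le C$. So $\Lambda$ is a KL cost below $C$, and $\Lambda(\mu)\ge\Phi(\mu)-\kappa=C(\mu)$.

\medskip\noindent\textbf{Hellinger case:} Let $\alpha$ be the parameter of $\Phi$. Then
\begin{equation}\label{eq:level}
D_\alpha(\nu)\ge D_\alpha(\mu)\quad\Longrightarrow\quad C(\nu)\ge\Phi(\nu)-\kappa\ge C(\mu).
\end{equation}
Define $g(s):=\inf\{C(\nu):D_\alpha(\nu)\ge s\}$, which is finite because $D_\alpha$ is unbounded. Then $g(D_\alpha)\le C$, with equality at $\mu$ by \eqref{eq:level}. The function $g$ is nondecreasing and $g(0)=0$. The function $g(-\log u)=\inf\{C(\nu):H_\alpha(\nu)\le u\}$ is convex, because $C$ is mixture convex and $H_\alpha$ is linear in mixtures. Finally, $g$ is sub-additive because $C$ is sub-additive and $D_\alpha$ is additive.

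\medskip
For the ``if'' direction, each function in the family satisfies the four axioms. In particular, $g(D_\alpha)$ is balanced because it is a nondecreasing function of a Hellinger cost. Taking maxima preserves the axioms. \hfill$\square$

\subsection{Proofs of Propositions~\ref{prop:special} and~\ref{prop:PS}}

\noindent\textbf{Proposition~\ref{prop:special}, first part:} If $C$ is bounded, so is each $\Phi$ in Theorem~\ref{thm:main}. A bounded L\'evy cost is zero, so each $\Phi$ is a Hellinger cost. The Hellinger case above used sub-additivity only in its last sentence.

\medskip\noindent\textbf{Proposition~\ref{prop:special}, second part:} A maximum of additive functions is identity additive and sub-additive. Conversely, let $C$ be identity additive and fix $\mu$. We need a function of the stated kind that lies below $C$ and equals it at $\mu$. If $C(\mu)=0$, take zero.

Otherwise, consider a tangent from Theorem~\ref{thm:main} at each $\mu^k$. If one of them is a L\'evy cost, the L\'evy case above gives a KL cost below $C$ that equals $C$ at $\mu^k$, hence at $\mu$. So suppose they are all Hellinger costs, with parameters $\alpha^k$. Since $C(\mu)>0$, we have $D_{\alpha^k}(\mu)>0$. Choose $w_k$ so that $L_k:=w_kD_{\alpha^k}$ equals $C$ at $\mu$.

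If $L_k(\nu)>0$, apply \eqref{eq:level} to $\mu^k$ and $\nu^n$, where $n=\lceil kC(\mu)/L_k(\nu)\rceil$. This gives $nC(\nu)\ge kC(\mu)$, and hence
\[
L_k(\nu)\Big(1-\frac{C(\nu)}{kC(\mu)}\Big)\le C(\nu).
\]
So $\limsup_kL_k\le C$, and in particular $L_k(\nu^\circ)$ is bounded.

Pass to a subsequence along which $\alpha^k$ converges. If the limit is some $\alpha\in A_+$, then $w_k$ is bounded, and a subsequence of $L_k$ converges pointwise to some $\lambda D_\alpha$. If the limit is $e_i$, then by \eqref{eq:taylor} the numbers $w_k\alpha^k_j$, $j\ne i$, are bounded, and a subsequence of $L_k$ converges pointwise to a KL cost. In either case the limit is the required function.

\medskip\noindent\textbf{Proposition~\ref{prop:PS}:} Both \eqref{eq:bal} and balance are ordinal, and they coincide for $\Phi$ because it is linear in mixtures. The equivalence with the two functional forms was shown in the proof of Theorem~\ref{thm:main}. A bounded L\'evy cost is zero. For a sub-additive L\'evy cost, Lemma~\ref{lem:growth} gives $\Phi\le\Lambda\le\Phi$. \hfill$\square$

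\subsection{Proof of Theorem~\ref{thm:demand}}

The representation implies the last inequality of the theorem, and hence \eqref{eq:pref}, because $2H_\alpha(\mu)H_\alpha(\nu)\le H_\alpha(\mu)^2+H_\alpha(\nu)^2$.

Conversely, assume \eqref{eq:pref} and $V\ne0$. Since payoffs are bounded above, $V$ is bounded. Lemma~\ref{lem:bounded} with $a=1$ gives $R(1)R(b^2)\ge R(b)^2\ge0$ for all $b\in\calA$. By (W) and homogeneity,
\[
r(y)=\int_A\prod_iy_i^{\alpha_i}\,dm(\alpha)\qquad\text{for strictly positive }y.
\]
The left side stays bounded as $y_j\to0$ with the other coordinates equal to $1$. So $m(\{\alpha_j<0\})=0$. Also $r(y)\ge m(\{e_i\})y_i$ and $r(e_i)=0$, so $m(E)=0$. Hence $V(\mu)=R(1)-R(\mu)=\int_{A_+}(1-H_\alpha(\mu))\,dm$. \hfill$\square$

\subsection{Proof of Proposition~\ref{prop:nowhere}}

Take $r$ from Lemma~\ref{lem:bounded}. It is $\gamma$-H\"older on $\{y\ge0:\max_iy_i=1\}$. Let $J$ be a minimal set of states such that $r$ is not identically zero on vectors supported in $J$. Then $|J|\ge2$. Fix $i\in J$. For $s\in\R$, let $y(s)$ have coordinates $e^s$ at $i$, $e^{-s}$ on $J\setminus\{i\}$, and $0$ elsewhere. The coordinatewise product of $y(s)$ and $y(s')$ is $y(s+s')$.

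By concavity, $r(y(0))>0$. The vector $e^{-|s|}y(s)$ is within $O(e^{-2|s|})$ of the indicator of $\{i\}$ or of $J\setminus\{i\}$, where $r$ vanishes. So
\[
r(y(s))=O\big(e^{(1-2\gamma)|s|}\big)\to0\qquad\text{as }|s|\to\infty.
\]
Let $s,s'$ range over $\pm N,\dots,\pm nN$. As $N\to\infty$, the matrix $\big(r(y(s+s'))\big)$ converges to a direct sum of $n$ blocks $r(y(0))\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. For large $N$ it therefore has $n$ positive and $n$ negative eigenvalues. This persists when the zero coordinates of each $y(s)$ are replaced by a small positive number and $r$ is evaluated at the coordinatewise products.

By homogeneity, the form $b\mapsto R(b^2)$ is thus positive definite on one $n$-dimensional subspace of $\calA$ and negative definite on another. The ideal $I$ has codimension $d+1$, and $\Phi=-R$ on $I$. Taking $n=d+3$, we get two-dimensional subspaces $W_-,W_+\subset I$ on which $\Phi(\eta^2)$ is negative definite and positive definite, respectively.

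Take a finite experiment $\rho_0$ whose support contains the supports of all elements of $W_\pm$. By the approximation in Lemma~\ref{lem:linear}, there is a finite $\rho_1$ with $\Phi(\rho_1^2)\ge\Phi(\rho_1)>t$. For small $\delta>0$, the intermediate value theorem gives $\theta\in(0,1)$ such that
\[
\rho:=(1-\delta)\big(\theta\rho_1+(1-\theta)\phi\big)+\delta\rho_0
\]
satisfies $\Phi(\rho^2)=t$. Each of $W_-$ and $W_+$ contains some $\eta\ne0$ with $\Phi(\rho\eta)=0$. The identities \eqref{eq:perturb} now give the two pairs of experiments. \hfill$\square$

\subsection{Proofs of Theorem~\ref{thm:mono} and Proposition~\ref{prop:BI}}

\noindent\textbf{Theorem~\ref{thm:mono}:} Statement 3 implies 2, since by \eqref{eq:taylor} each KL divergence is a limit of positive multiples of R\'enyi divergences. Statement 2 implies 1, since $H_\alpha(\frac12\mu^2+\frac12\nu^2)\ge H_\alpha(\mu\nu)$ and $H_\alpha$ is linear in mixtures.

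Assume 1. At each experiment, Lemma~\ref{lem:tangent} gives a tangent $\Phi-\kappa$ with $\Phi(\eta^2)\le0$ on $I$. By Lemma~\ref{lem:LK}, $-\Phi$ has L\'evy form. Since $-\Phi\le0$, Lemma~\ref{lem:growth} applies to it. So $\Phi=\Lambda+\int_{A_+}(1-H_\alpha)\,dm$, where $\Lambda(\mu)=\lim_k\Phi(\mu^k)/k\ge0$ is a KL cost. This proves 3.

\medskip\noindent\textbf{Proposition~\ref{prop:BI}:} Let $\xi$ and $\xi'$ be the experiments on the left and right of \eqref{eq:lottery}. Then $\xi^n$ is the mixture of the experiments $\sigma^{n-k}\mu^{2j}\nu^{2(k-j)}$, where $k\sim{\rm Bin}(n,t)$ and $j\sim{\rm Bin}(k,\frac12)$ given $k$. Similarly, $\xi'^n$ is the mixture of the experiments $\sigma^{n-k}(\mu\nu)^k$.

Let $L:=\lceil n^{2/3}\rceil$ and $\varepsilon:=n^{-1/3}$. By Chebyshev's inequality, $|2j-k|\le L$ with probability at least $1-\varepsilon$, given any $k$. Let $\tau$ be the mixture in which $k$ keeps its distribution and, given $k$, $j$ is conditioned on this event. Then $\xi^n=(1-\varepsilon)\tau+\varepsilon\tau'$ for some mixture $\tau'$ of the same experiments. Now $\tau$ is dominated by $\xi'^n(\mu\nu)^L$, and $\tau'$ by $(\sigma\mu^2\nu^2)^n$. The axioms give
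\[
nC(\xi)\le nC(\xi')+LC(\mu\nu)+\varepsilon nC(\sigma\mu^2\nu^2).
\]
Divide by $n$ and let $n\to\infty$. \hfill$\square$

\section{Discussions}\label{app:example}

We verify the claims about the cost \eqref{eq:example}. Note that $|z|\le h$, and put $N:=\sqrt{5h^2-|z|^2}$. This is a concave function of $(h,z)$, so $C$ is mixture convex. Since $h$ and $z$ are multiplicative, the reverse Cauchy--Schwarz inequality for the form $5h^2-|z|^2$ gives
\[
N(\mu\nu)^2=5h(\mu^2)h(\nu^2)-|z(\mu^2)|\,|z(\nu^2)|\ge N(\mu^2)N(\nu^2).
\]
This proves \eqref{eq:bal}. The same inequality gives
\[
N(\mu)N(\nu)\le5h(\nu)h(\mu)-{\rm Re}\big(\overline{z(\nu)}z(\mu)\big)=\int w(e^{x_1})\,d\mu,
\]
where $w(y):=5h(\nu)y^{1/2}-{\rm Re}\big(\overline{z(\nu)}y^{1/2+\mathrm i}\big)$. The function $w$ is concave, because
\[
w''(y)=-\tfrac54y^{-3/2}\Big(h(\nu)-{\rm Re}\big(\overline{z(\nu)}y^{\mathrm i}\big)\Big)\le0.
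\]
If $\mu$ dominates $\nu$, then $\int w\,d\mu\le\int w\,d\nu=N(\nu)^2$, so $N(\mu)\le N(\nu)$. Thus $C$ is Blackwell monotone, with values in $[0,1]$.

If \eqref{eq:lottery} held, then taking $\sigma=\phi$ and $t\to0$ would give $5h(\eta)^2\ge{\rm Re}(z(\eta)^2)$ for all $\eta\in I$. But the functions $1$, $e^{x_1}$, $e^{x_1/2}$, $e^{x_1/2}\cos x_1$, and $e^{x_1/2}\sin x_1$ are linearly independent. So some $\eta\in I$ has $h(\eta)=0$ and $z(\eta)=1$, a contradiction.

\end{document}
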